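\documentclass{amsart}

\usepackage{amsmath,amsthm,amssymb,enumerate}
\usepackage[margin=1in]{geometry}
\usepackage{tikz}
\usepackage{hyperref}
\hypersetup{colorlinks=true,linktoc=all,linkcolor=blue}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{dff}[thm]{Definition}
\newtheorem{xmp}[thm]{Example}
\newtheorem{rmk}[thm]{Remark}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Endo}{End}
\newcommand{\CC}{\mathcal C}
\newcommand{\DD}{\mathcal D}
\newcommand{\ZZ}{\mathcal Z}
\newcommand{\FF}{\mathcal F}
\newcommand{\one}{\mathbf 1}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\mt}{\mathrm{t}}
\newcommand{\ctr}{\mt^{\CC}}
\newcommand{\ztr}{\mt^{\ZZ}}
\newcommand{\ZC}{Z_{\mathrm{CGPT}}}
\newcommand{\ZE}{Z_{\mathrm{ExCGPT}}}
\tikzset{cpn/.style={draw=black,fill=white,minimum size=0.5cm,inner sep=2pt}}

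\title{A Short Proof of the Surgery Formula for Chromatic Spherical Invariants}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the surgery formula of Bridges, Cui, and Geer: for a unimodular finite chromatic category $\CC$, coloring a framed link $L$ in a closed three-manifold $M$ by a chromatic morphism of the Drinfeld center computes the chromatic spherical invariant of the surgery manifold $M(L)$. We observe that the coupon which colors the link need not be a morphism of the center. It may then be taken to be a chromatic morphism of $\CC$ itself, placed between two morphisms which cut every strand crossing the link, and the resulting graph is a cut-open Heegaard diagram for $M(L)$. The topological invariance of the construction and the triviality of the twist coefficients, which were proved separately before, become consequences. We deduce that the chromatic spherical invariant of $\CC$ is the renormalized Reshetikhin-Turaev invariant of its center.
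\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

The Turaev-Viro invariant of a spherical fusion category of nonzero dimension is the Reshetikhin-Turaev invariant of its Drinfeld center \cite{TV17,Bal10}. Without semisimplicity, the two sides are replaced by the chromatic spherical invariant $\ZC$ of \cite{CGPT20} and the renormalized Reshetikhin-Turaev invariant $B$ of \cite{DGGPR22,CGHP26}. Reina \cite{Rei25} proved the corresponding equality for Hopf algebras. Bridges, Cui, and Geer \cite{BCG26} proved it for every unimodular finite chromatic category $\CC$, following a strategy developed for involutory Hopf algebras in \cite{BC25}. They attach a scalar $\ZE(M,L;\CC)$ to a framed link $L$ in a closed connected oriented 3-manifold $M$, and their main theorem \cite[Theorem 7.1]{BCG26} is the surgery formula
\[\ZE(M,L;\CC)=\ZE(M(L),\emptyset;\CC).\]

Their proof, the only one we know in this generality, constructs a chromatic morphism inside the center. It uses the Frobenius property of the forgetful functor, corrects the right adjunction by a natural automorphism, and identifies the corrected counit through the Nakayama functor and a module functor argument. Invariance of $\ZE$ is checked against a complete set of moves, and the twist coefficients $\Delta_\pm$ in the definition of $B$ are computed by hand.

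In this paper we prove the formula in the same generality without any of these steps. The point is that a chromatic coupon never has to be moved through a crossing, so it does not have to be central (Lemma \ref{lem:exchange}). If $c$ is a chromatic morphism of $\CC$, we may therefore color $L$ by
\[\widehat c=(\Id\otimes\eta)\,c\,(\Id\otimes\rho).\]
Here $\eta$ is the unit of the central monad, and $\rho$ is \emph{defined} by the requirement that an arc from $\eta$ to $\rho$ cut the strands crossing it. The only algebra needed is a formula for the modified trace of the center (Theorem \ref{thm:trace}), which we reduce to the fact that a certain space is one-dimensional. Theorem \ref{thm:main} then shows that every diagram for $(M,L)$ evaluates to $\ZC(M(L);\CC)$. This gives invariance and the surgery formula at once, and it leads to $\Delta_\pm=1$ and $\ZC(M;\CC)=B_{\ZZ(\CC)}(M)$ in Corollary \ref{cor:RT}.

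We use the definitions of \cite{BCG26} but none of its results. Several ingredients which we reprove are due to others. The trace formula, the transport of dual bases along the adjunction, and the treatment of crossings in Proposition \ref{prop:RT} come from \cite{BCG26}. The Heegaard diagram for $M(L)$ is that of \cite{BC25}. Lemma \ref{lem:exchange} adapts the argument by which red circles are shown to be well defined in \cite{CGPT20,CGPV23a}. The idea of pinning down a modified trace on the projective cover of the unit is from \cite{GKP22}, and for the unit object our definition of $\rho$ is the construction of the integral of the central monad in \cite{CGPV23b}. What is new is the non-central coupon $\widehat c$, the proof of the surgery formula based on it, and the short proof of the trace formula.

\section{Chromatic Categories and Dual Bases}

As in \cite{BCG26}, $\CC$ denotes a \emph{unimodular finite chromatic category} over a field $\Bbbk$. This is a strict pivotal unimodular finite tensor category, with $\Endo_\CC(\one)=\Bbbk$, which is equipped with a non-degenerate m-trace $\ctr$ and admits chromatic morphisms. We recall the last two notions; see \cite{CGPT20,CGPV23a}.

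An \emph{m-trace} is a family of linear forms $\mt_X:\Endo(X)\to\Bbbk$, indexed by the projective objects $X$, which is cyclic and is preserved by left and right partial traces. It is \emph{non-degenerate} if $(a,b)\mapsto\mt_X(ab)$ is a perfect pairing between $\Hom(A,X)$ and $\Hom(X,A)$ for every object $A$ and every projective $X$. We call bases $a_i:A\to X$ and $b_i:X\to A$ \emph{dual} if $\mt_X(a_ib_j)=\delta_{ij}$. The tensor $\sum_ia_i\otimes_\Bbbk b_i$ is independent of the bases and natural in $A$ and $X$. Bending legs with the duality morphisms, and in particular rotating by a half turn, takes dual bases to dual bases. For projective $Q$ we reserve the notation $y_j:\one\to Q$ and $y^j:Q\to\one$ for dual bases.

Let $P$ be projective and let $A$ be a projective generator. A \emph{chromatic morphism} for $A$ based on $P$ is an endomorphism $d$ of $P\otimes A$ such that
\begin{equation}\label{eq:chromatic}
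\sum_i(\Id_P\otimes a_i)\,d\,(\Id_P\otimes b_i)=\Id_{P\otimes X}
\end{equation}
for every projective $X$ and dual bases $a_i:A\to X$, $b_i:X\to A$. This is the usual chromatic identity, with the legs of the cutting morphism bent. We fix a projective generator $G$ of $\CC$ and, for each projective $P$, a chromatic morphism $c_P\in\Endo_\CC(P\otimes G)$. We write $c=c_G$.

\section{The Drinfeld Center and Its Modified Trace}

Let $\ZZ=\ZZ(\CC)$ be the Drinfeld center. We write $\sigma^V_Y:V\otimes Y\to Y\otimes V$ for the half-braiding of $V\in\ZZ$, and we omit the forgetful functor from the notation. With the duality inherited from $\CC$, the center is a unimodular ribbon finite tensor category \cite{EGNO15,SS23,Shi23}. Hence it has a non-degenerate m-trace \cite[Corollary 5.6]{GKP22} and chromatic morphisms \cite{CGHP26,CGPV23b}. These facts are background to the statement of the theorem, here as in \cite{BCG26}. They are usually stated for algebraically closed $\Bbbk$; our arguments put no condition on the field.

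\subsection{The coend and the morphism \texorpdfstring{$\rho$}{rho}}

Let $F(X)=\int^{Y\in\CC}Y^*\otimes X\otimes Y$, with structure maps $i_{X,Y}$, and let $\eta_X=i_{X,\one}:X\to F(X)$. The object $F(X)$ has a canonical half-braiding, for which $\sigma_Y^{F(X)}(\eta_X\otimes\Id_Y)$ is $i_{X,Y}$ with its $Y^*$ leg bent upward. We use two standard properties of the functor $F:\CC\to\ZZ$.
\begin{enumerate}
\item[(F1)] For $V\in\ZZ$, the map $f\mapsto f\eta_X$ is a bijection $\Hom_\ZZ(F(X),V)\to\Hom_\CC(X,V)$ \cite{DS07,BV12}.
\item[(F2)] Every family of morphisms $X\otimes Q\to Q\otimes X'$, natural in the projective object $Q\in\CC$, equals $(\Id_Q\otimes r)\sigma_Q^{F(X)}(\eta_X\otimes\Id_Q)$ for a unique $r\in\Hom_\CC(F(X),X')$.
\end{enumerate}
Property (F2) is the universal property of the coend, which may be computed on projective objects \cite[Proposition 5.1.7]{KL01}. Since the forgetful functor is exact and faithful, (F1) shows that $F$ preserves projectives and that $F(G)$ is a projective generator of $\ZZ$.

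\begin{dff}
Let $\rho_X:F(X)\to X$ be the morphism of $\CC$, given by (F2), such that for all projective $Q$
\begin{equation}\label{eq:rho}
(\Id_Q\otimes\rho_X)\,\sigma^{F(X)}_Q\,(\eta_X\otimes\Id_Q)=\sum_jy_j\otimes\Id_X\otimes y^j.
\end{equation}
Graphically, reading from bottom to top,
\begin{center}
\begin{tikzpicture}[thick]
\draw (0,-1.5) node[below]{$X$} -- (0,-0.6) .. controls (0,-0.1) and (1.2,0.1) .. (1.2,0.6) -- (1.2,1.5);
\draw[white,line width=6pt] (1.2,-0.6) .. controls (1.2,-0.1) and (0,0.1) .. (0,0.6);
\draw (1.2,-1.5) node[below]{$Q$} -- (1.2,-0.6) .. controls (1.2,-0.1) and (0,0.1) .. (0,0.6) -- (0,1.5);
\node[cpn] at (0,-0.9) {$\eta_X$};
\node[cpn] at (1.2,0.9) {$\rho_X$};
\node at (2.6,0) {$\displaystyle=\quad\sum_j$};
\begin{scope}[shift={(4,0)}]
\draw (0,-1.5) node[below]{$X$} -- (0,-0.6) .. controls (0,-0.1) and (1.2,0.1) .. (1.2,0.6) -- (1.2,1.5);
\draw (1.2,-1.5) node[below]{$Q$} -- (1.2,-0.9);
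\draw (0,0.9) -- (0,1.5);
\node[cpn] at (1.2,-0.9) {$y^j$};
\node[cpn] at (0,0.9) {$y_j$};
\end{scope}
\end{tikzpicture}
\end{center}
\end{dff}

By the uniqueness in (F2), $\rho_X$ is natural in $X$.

\subsection{The trace formula}

\begin{thm}\label{thm:trace}
There is a unique non-degenerate m-trace $\ztr$ on the projective objects of $\ZZ$ such that
\[\ztr_{F(P)}(f)=\ctr_P(\rho_Pf\eta_P)\]
for every projective $P\in\CC$ and every $f\in\Endo_\ZZ(F(P))$.
\end{thm}

\begin{proof}
Uniqueness holds because $F(G)$ is a projective generator. Write $\tau_P(f)=\ctr_P(\rho_Pf\eta_P)$, and let $s$ be any non-degenerate m-trace for $\ZZ$. It suffices to find a scalar $\lambda\neq0$ such that $\tau_P(f)=\lambda s_{F(P)}(f)$ for all $P$ and $f$.

First suppose that $f$ factors through $\one$ in $\ZZ$. By cyclicity and the naturality of $\eta$ and $\rho$, a direct sum decomposition of $P$ splits both $\tau_P(f)$ and $s_{F(P)}(f)$ into sums over the diagonal blocks of $f$. So we may assume that $P$ is indecomposable. Then $\Hom_\ZZ(F(P),\one)\cong\Hom_\CC(P,\one)$ is zero unless $P$ is the projective cover $P_\one$ of $\one$. For $P=P_\one$ it is one-dimensional, and $s$ pairs it perfectly with $\Hom_\ZZ(\one,F(P))$. Thus the morphisms $f$ in question form a line on which $s$ is nonzero. Define $\lambda$ by $\tau=\lambda s$ on this line.

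Next let $W\in\ZZ$. Bending the $W$ leg shows that the pair $(F(P)\otimes W,\ \eta_P\otimes\Id_W)$ has the universal property (F1) for $P\otimes W$, so we identify it with $(F(P\otimes W),\ \eta_{P\otimes W})$. The morphism $\rho_P\otimes\Id_W$ then satisfies \eqref{eq:rho}, because $(y^j\otimes\Id_W)\sigma^W_Q=\Id_W\otimes y^j$. Hence it equals $\rho_{P\otimes W}$.

Now let $f$ be arbitrary, take $W=F(P)^*$, and put $e=(f\otimes\Id_W)\circ\mathrm{coev}\circ\mathrm{ev}\in\Endo_\ZZ(F(P)\otimes W)$. This morphism factors through $\one$, and its right partial trace is $f$. Therefore
\[\tau_P(f)=\tau_{P\otimes W}(e)=\lambda\,s_{F(P)\otimes W}(e)=\lambda\,s_{F(P)}(f).\]

Finally, $\rho_G\neq0$ by \eqref{eq:rho} with $Q=P_\one$. So $\ctr_G(\rho_Gu)\neq0$ for some $u:G\to F(G)$. By (F1) we can write $u=f\eta_G$ with $f$ in $\ZZ$, which shows that $\lambda\neq0$.
\end{proof}

From now on, dual bases and chromatic morphisms in $\ZZ$ are taken with respect to $\ztr$.

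\begin{rmk}
This is the normalization of \cite[Section 3.4]{BCG26}, where $\rho_P$ is written $\pi_{P,\one}\Omega_P$. There $\pi_{P,Y}$ are the structure maps of the end $\int_YY^*\otimes P\otimes Y$, and $\Omega_P$ has components $\pi_{P,Y}\Omega_Pi_{P,Q}=\sum_ia_i^*\otimes\Id_P\otimes b_i$ for projective $Y,Q$ and dual bases $a_i:Y\to Q$, $b_i:Q\to Y$. To compare the notations, choose an epimorphism $p:Y\to\one$. Dinaturality of $\pi$ and naturality of dual bases give
\[(p^*\otimes\Id_P)\,\pi_{P,\one}\Omega_Pi_{P,Q}=\sum_ia_i^*\otimes\Id_P\otimes pb_i=\sum_jp^*y_j^*\otimes\Id_P\otimes y^j.\]
Cancelling the monomorphism $p^*\otimes\Id_P$ and bending the $Q^*$ leg gives \eqref{eq:rho}.
\end{rmk}

\subsection{A non-central chromatic coupon}

\begin{dff}
Let $\DD$ be $\CC$ or $\ZZ$. Let $P$ be projective in $\CC$ and let $A$ be projective in $\DD$. We call $d\in\Endo_\CC(P\otimes A)$ a \emph{$\DD$-chromatic coupon} if \eqref{eq:chromatic} holds for every projective $X\in\DD$, with $a_i,b_i$ dual bases of $\Hom_\DD(A,X)$ and $\Hom_\DD(X,A)$.
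\end{dff}

Every chromatic morphism of $\DD$ is a $\DD$-chromatic coupon. For $\DD=\ZZ$, however, we require neither $P$ nor $d$ to lie in $\ZZ$.

\begin{cor}\label{cor:chat}
The morphism $\widehat c=(\Id_G\otimes\eta_G)\,c\,(\Id_G\otimes\rho_G)\in\Endo_\CC(G\otimes F(G))$ is a $\ZZ$-chromatic coupon.
\end{cor}

\begin{proof}
Let $X$ be projective in $\ZZ$, and hence in $\CC$, and let $a_i:F(G)\to X$ and $b_i:X\to F(G)$ be dual bases in $\ZZ$. The $a_i\eta_G$ form a basis of $\Hom_\CC(G,X)$ by (F1), and $\ctr_G(\rho_Gb_ja_i\eta_G)=\delta_{ij}$ by Theorem \ref{thm:trace}. So $a_i\eta_G$ and $\rho_Gb_i$ are dual bases in $\CC$, and \eqref{eq:chromatic} for $\widehat c$ is \eqref{eq:chromatic} for $c$.
\end{proof}

\section{Topological Background}

\subsection{Graphs on handlebodies}

A \emph{graph} on an oriented handlebody $H$ is a non-empty $\CC$-colored ribbon graph in $\partial H$, viewed from outside $H$, all of whose edges have projective colors. Linear combinations of graphs are \emph{skein equivalent} if they are related by isotopies and by identities of $\CC$ applied in a box which does not contain the whole graph.

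Suppose the boundary of a properly embedded disk in $H$ meets a graph transversally in a non-empty set of strands, and let $Q$ be the tensor product of their colors, dualized according to orientation. \emph{Cutting} along the disk severs these strands and ends them on coupons $y_j$ and $y^j$, one on each copy of the disk, summed over $j$.

\begin{thm}[{\cite[Theorem 2.1]{CGPT20}}]\label{thm:handlebody}
There is a scalar invariant $\FF'(H,\Gamma)$ of graphs on handlebodies, up to orientation-preserving diffeomorphism, which is unchanged by cutting. If $H$ is a ball and $\Gamma$ is the closure of a planar graph representing $f\in\Endo_\CC(P)$, then $\FF'(H,\Gamma)=\ctr_P(f)$.
\end{thm}

The invariant $\FF'$ respects skein equivalence, since $H$ can be cut into a ball along disks missing a given box.

\subsection{Heegaard-Link diagrams and bridges}

Let $M$ be a closed connected oriented 3-manifold. We record a \emph{Heegaard diagram} for $M$ as a pair $(H,\beta)$. Here $H\subset M$ is one handlebody of a Heegaard splitting, and $\beta$ is a system of curves in $\Sigma=\partial H$ bounding disjoint disks which cut the other handlebody into a ball. In particular $\Sigma\setminus\beta$ is connected. The usual $\alpha$ curves serve only to specify $H$, and we will not need them.

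A \emph{Heegaard-Link diagram} $(H,\beta,L)$ for a framed link $L=K_1\cup\dots\cup K_m$ in $M$ is a Heegaard diagram in which $L$ is embedded in $\Sigma$ and has the surface framing. Every framed link has one \cite{BC25}: project it to a Heegaard surface, adjust the framing by curls, and remove the crossings with bridges, which we now describe.

Let $k\subset\Sigma$ be an arc crossed transversally by some strands. A \emph{bridge} over $k$ is a low, flat 1-handle attached to $H$ inside $M$, with one foot along each side of $k$. The strands are lifted so that they run in parallel over the top of the bridge, while $k$ stays on the ground. The passage under the bridge is spanned by a disk, whose boundary $\mu$ crosses $k$ once and returns along the underside of the bridge. Filling in the passage attaches a 2-handle along $\mu$, and restores $H$ and the strands up to isotopy. So building a bridge and adding $\mu$ to the curves $\beta$ gives another Heegaard diagram for $M$.

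\begin{lem}[cf.\ \cite{BC25}]\label{lem:surgery}
Let $(H,\beta,L)$ be a Heegaard-Link diagram for $(M,L)$. For each $n$, build a bridge over an arc $k_n\subset K_n$ containing $K_n\cap\beta$. Let $H'$ be the resulting handlebody and $\beta'$ the lifted curves. Then $(H',\beta'\cup L)$ is a Heegaard diagram for the manifold $M(L)$ obtained by surgery along $L$.
\end{lem}

\begin{proof}
As just noted, the complement of $H'$ in $M$ is a handlebody with meridians $\beta',\mu_1,\dots,\mu_m$. The curve $K_n$ meets $\mu_n$ once and misses the other meridians. So a regular neighborhood, in this handlebody, of $K_n$ and the disk bounded by $\mu_n$ is a solid torus with longitude $K_n$, attached to the rest along a disk. Push $K_n$ in to the core. Surgery with the surface framing replaces this solid torus by one whose meridian is $K_n$. Thus the complement of $H'$ in $M(L)$ is a handlebody with meridians $\beta',K_1,\dots,K_m$.
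\end{proof}

\section{Coloring Heegaard-Link Diagrams}

\subsection{Crossings and the exchange of coupons}

We allow a graph to have crossings, provided that the \emph{lower} strand of each is colored by an object of $\ZZ$. A crossing stands for the half-braiding of the lower strand or its inverse. Up to skein equivalence, the second Reidemeister move then holds, any morphism of $\CC$ slides through a crossing along the upper strand, and any morphism of $\ZZ$ also slides through along the lower strand.

Let $\gamma$ be a simple closed curve and let $d\in\Endo_\CC(P\otimes A)$. To \emph{color $\gamma$ by $d$}, push a thin \emph{finger} of a $P$-colored edge along a path until it lies beside $\gamma$, place the coupon $d$ across the tip of the finger and $\gamma$, and give $\gamma$ the color $A$ and the orientation matching the coupon. An edge with the reverse orientation counts as having the dual color. Where the path meets another strand, the two sides of the finger both pass over it or both pass under it.

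\begin{lem}\label{lem:exchange}
Let $\DD$ be $\CC$ or $\ZZ$. Suppose that a graph contains a simple closed curve $\gamma$ which is colored by a $\DD$-chromatic coupon $d\in\Endo_\CC(P\otimes A)$ and carries no other coupon. If $\DD=\CC$, assume that $\gamma$ is the upper strand at all of its crossings. Let $d'\in\Endo_\CC(P'\otimes A')$ be another $\DD$-chromatic coupon, and suppose that a $P'$-colored edge lies beside $\gamma$ at some other place. Then erasing $d$ and coloring $\gamma$ by $d'$ at that place gives a skein equivalent graph.
\end{lem}

\begin{proof}
First suppose that the two edges lie on the same side of $\gamma$. Let $a_i:A\to A'$ and $b_i:A'\to A$ be dual bases in $\DD$, and put both coupons on $\gamma$:
\begin{center}
\begin{tikzpicture}[thick]
\node at (-2,-0.2) {$\displaystyle\sum_i$};
\draw (1,-2.1) -- (1,1.6);
\draw[dashed] (1,1.6) .. controls (1,2.2) and (2.3,2.2) .. (2.3,1.6) -- node[right]{$\gamma$} (2.3,-2.1) .. controls (2.3,-2.7) and (1,-2.7) .. (1,-2.1);
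\draw[rounded corners] (-0.6,-1.3) node[left]{$P$} -- (0.1,-1.3) -- (0.1,-0.2) -- (-0.6,-0.2);
\draw[rounded corners] (-0.6,0.5) node[left]{$P'$} -- (0.1,0.5) -- (0.1,1.6) -- (-0.6,1.6);
\node[cpn] at (1,-1.65) {$b_i$};
\node[cpn,minimum width=1.4cm] at (0.55,-0.75) {$d$};
\node[cpn] at (1,0.15) {$a_i$};
\node[cpn,minimum width=1.4cm] at (0.55,1.05) {$d'$};
\end{tikzpicture}
\end{center}
The crossings on $\gamma$ are not drawn. Since $a_i$ and $b_i$ are morphisms of $\DD$, they slide through all of them. If we slide them next to $d$, then \eqref{eq:chromatic} erases $d$ and leaves $\gamma$ colored by $d'$. By cyclicity, $b_i,a_i$ are also dual bases. So if we slide them next to $d'$ instead, then \eqref{eq:chromatic} erases $d'$ and leaves $\gamma$ colored by $d$.

If the edges lie on opposite sides, then $d'$ appears rotated by a half turn. Take dual bases $a_i:A\to A'^*$ and $b_i:A'^*\to A$. Their rotations are again dual bases, so the same argument applies.
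\end{proof}

\subsection{The two invariants}

\begin{thm}[{\cite[Theorems 2.3 and 2.4]{CGPT20}}]\label{thm:CGPT}
Let $(H,\beta)$ be a Heegaard diagram for $M$. In a small disk of $\Sigma\setminus\beta$, place the closure of an endomorphism of $G$ of trace $1$. Color each curve of $\beta$ by $c$, using fingers which create no crossings. The value of $\FF'$ on the resulting graph depends only on $M$.
\end{thm}

This value is the \emph{chromatic spherical invariant} $\ZC(M;\CC)$. The genus zero diagram gives $\ZC(S^3;\CC)=1$. (In \cite{CGPT20} the generator is the left tensor factor of the chromatic morphism. A half turn makes such a morphism a $\CC$-chromatic coupon, so by Lemma \ref{lem:exchange} the two conventions agree.)

\begin{dff}[{\cite[Section 5]{BCG26}}]\label{def:Z}
Let $E=(H,\beta,L)$ be a Heegaard-Link diagram. Choose $h\in\Endo_\ZZ(F(G))$ with $\ztr_{F(G)}(h)=1$. In a small disk of $\Sigma\setminus(\beta\cup L)$, place the circle $O$ obtained by closing the three coupons $\rho_G\circ h\circ\eta_G$. Then
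\begin{enumerate}[(i)]
\item color the components of $L$ in turn by chromatic morphisms of $\ZZ$ for the generator $F(G)$;
\item color the curves of $\beta$ in turn by chromatic morphisms $c_P$ of $\CC$.
\end{enumerate}
Each finger is pushed from an edge already colored by a projective object of $\ZZ$, and the curves of $\beta$ are the upper strands at all of their crossings. Call the resulting graph $\Gamma_E$ and set $Z(E)=\FF'(H,\Gamma_E)$.
\end{dff}

The scalar $Z(E)$, computed by cutting along the $\alpha$ curves, is what \cite{BCG26} denotes by $\ZE(M,L;\CC)$. We do not assume that it is independent of $E$ or of the choices in the definition.

\section{Relationship with the Reshetikhin-Turaev Evaluation}

We braid $\ZZ$ as in \cite{EGNO15}, by $(\sigma_V^W)^{-1}:V\otimes W\to W\otimes V$. A crossing of two $\ZZ$-colored strands then has its usual Reshetikhin-Turaev value. (The reverse braiding corresponds to the opposite convention for orienting Heegaard surfaces.)

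Let $L\subset S^3$ be given by a blackboard framed diagram on $S^2=\partial B^3$. Place the closure of $h$ beside it, and color $L$ as in (i). Opening this $\ZZ$-colored graph next to $h$ gives a morphism $\ell\in\Endo_\ZZ(F(G))$, and we set $\langle L\rangle=\ztr_{F(G)}(\ell)$. The \emph{renormalized Reshetikhin-Turaev invariant} \cite{CGHP26} is
\[B_{\ZZ(\CC)}(S^3(L))=\Delta_+^{-b_+}\Delta_-^{-b_-}\langle L\rangle.\]
Here $b_+$ and $b_-$ count the positive and negative eigenvalues of the linking matrix, and $\Delta_\pm=\langle U_\pm\rangle$ for the $\pm1$-framed unknots $U_\pm$.

\begin{prop}\label{prop:RT}
There are a Heegaard-Link diagram $E$ for $(S^3,L)$ and choices in Definition \ref{def:Z} for which $Z(E)=\langle L\rangle$.
\end{prop}

\begin{proof}
At each crossing of $L$, build a bridge on $B^3$ carrying the upper strand. The curves $\mu$ of these bridges are the $\beta$ curves of a diagram $E$ for $(S^3,L)$. Color $L$ as for $\langle L\rangle$, with fingers avoiding the bridges and the $G$-colored edge of $O$. Color each $\mu$ on its ground part, using a short finger from the lower strand of its crossing.

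Now cut each bridge along its cocore. Two strands are severed, namely $\mu$ and the upper strand of $L$. They are joined at the two feet by dual bases $a_i:G\to X$ and $b_i:X\to G$ of $\CC$, where $X$ is $F(G)$ or its dual. Slide these along $\mu$ to its coupon, passing over the lower strand where necessary, and apply \eqref{eq:chromatic}. The coupon disappears and the original crossing of $L$ is restored. We are left on $S^2$ with the closure of $\rho_G\ell\eta_G$. By Theorem \ref{thm:trace},
\[Z(E)=\ctr_G(\rho_G\ell\eta_G)=\ztr_{F(G)}(\ell)=\langle L\rangle.\qedhere\]
\end{proof}

\section{The Surgery Formula}

\begin{thm}\label{thm:main}
Let $\CC$ be a unimodular finite chromatic category, and let $L$ be a framed link in a closed connected oriented 3-manifold $M$. For every Heegaard-Link diagram $E$ of $(M,L)$ and all choices in Definition \ref{def:Z},
\[Z(E)=\ZC(M(L);\CC).\]
In particular $\ZE(M,L;\CC)=Z(E)$ is an invariant of the pair $(M,L)$, and
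\[\ZE(M,L;\CC)=\ZE(M(L),\emptyset;\CC).\]
\end{thm}

\begin{proof}
\emph{Step 1: recolor.} From the $G$-colored edge of $O$, push a new finger to each curve of $\beta\cup L$. Since $\Sigma\setminus\beta$ is connected, the new fingers can be chosen not to cross $\beta$, $O$, or one another. They pass over $L$ and over the old fingers, which are all colored in $\ZZ$. We let the finger for $K_n$ cross $K_n$ just before its tip, so that every component of $L$ is crossed by a new finger. So far $\Gamma_E$ has changed only by isotopy and second Reidemeister moves.

Go through the curves of $\beta\cup L$ in the reverse of the order in which they were colored. For each, use Lemma \ref{lem:exchange} to trade the old coupon for one at the tip of the new finger, and then retract the old finger. For a curve of $\beta$ we take $\DD=\CC$ and the coupon $c$. For a component of $L$ we take $\DD=\ZZ$ and the coupon $\widehat c$ of Corollary \ref{cor:chat}. The reverse order ensures that, when we reach a curve, every finger pushed from it or from its old finger has already been retracted. Finally, merge the coupons of $O$ into the single coupon $\rho_Gh\eta_G$, which has trace $1$ by Theorem \ref{thm:trace}.

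Every remaining crossing has a $G$-colored strand passing over $L$. Each $K_n$ now looks as in the first picture below, where the ellipse represents a curve that may be essential in $\Sigma$.

\begin{center}
\begin{tikzpicture}[thick,scale=0.95]
\foreach \x in {0,5.2,10.4}{
\begin{scope}[shift={(\x,0)}]
\draw (0,0) ellipse (1.1 and 1.4);
\draw[rounded corners] (-2,-0.55) -- (-1.45,-0.55) -- (-1.45,0.55) -- (-2,0.55);
\node at (0,-1.7) {$K_n$};
\end{scope}}
\foreach \y in {-0.2,0,0.2}{
\draw[white,line width=4pt] (0.6,\y) -- (1.6,\y);
\draw[blue] (0,\y) -- (2.2,\y);
\draw[blue] (5.1,\y) -- (5.8,\y);
\draw[blue] (6.8,\y) -- (7.4,\y);
\draw[blue] (10.3,\y) -- (11,\y);
\draw[blue] (12,\y) -- (12.6,\y);}
\node[cpn,minimum width=0.8cm] at (-1.27,0) {$\widehat c$};
\node[cpn,minimum width=0.8cm] at (3.93,0) {$c$};
\node[cpn,minimum width=0.8cm] at (9.13,0) {$c$};
\node[cpn,minimum height=0.7cm] at (5.8,0) {$y^j$};
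\node[cpn,minimum height=0.7cm] at (6.8,0) {$y_j$};
\draw[fill=lightgray] (11,0) circle (0.3);
\draw[fill=lightgray] (12,0) circle (0.3);
\node at (2.7,0) {$=$};
\node at (7.9,0.1) {$\xleftarrow{\text{cut}}$};
\end{tikzpicture}
\end{center}

\emph{Step 2: apply the definition of $\rho$.} On each $K_n$, split $\widehat c$ into its factors $\eta_G$, $c$ and $\rho_G$. The $F(G)$-colored arc $k_n\subset K_n$ from $\eta_G$ to $\rho_G$ contains all crossings of $K_n$. Let $Q$ be the tensor product of the colors of the strands crossing it. This is a non-empty product of copies of $G$ and $G^*$, so it is projective. In a thin box around $k_n$, the graph is the left-hand side of \eqref{eq:rho} with $X=G$. Replace it by the right-hand side. Now $K_n$ is a $G$-colored curve carrying the coupon $c$, and the strands which crossed it end on coupons $y_j$ and $y^j$, summed over $j$. This is the second picture.

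\emph{Step 3: recognize the diagram.} Build a bridge over each $k_n$, remove $y_j$ and $y^j$, and reconnect the severed strands over the bridge. This is the third picture, where the gray disks are the feet. We obtain a graph $\Gamma'$ without crossings on the handlebody $H'$ of Lemma \ref{lem:surgery}. Cutting the bridges gives back the result of Step 2, so $Z(E)=\FF'(H',\Gamma')$ by Theorem \ref{thm:handlebody}. But $\Gamma'$ consists of a $G$-colored circle of trace $1$ together with the curves $\beta'\cup L$, each colored by $c$. By Lemma \ref{lem:surgery} and Theorem \ref{thm:CGPT}, $\FF'(H',\Gamma')=\ZC(M(L);\CC)$.

The last formula of the theorem follows by applying the first to both $(M,L)$ and $(M(L),\emptyset)$.
\end{proof}

\begin{cor}\label{cor:RT}
We have $\Delta_+=\Delta_-=1$, and for every closed connected oriented 3-manifold $M$,
\[\ZC(M;\CC)=B_{\ZZ(\CC)}(M).\]
\end{cor}

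\begin{proof}
By Proposition \ref{prop:RT} and Theorem \ref{thm:main}, $\langle L\rangle=\ZC(S^3(L);\CC)$ for every framed link $L\subset S^3$. Since $S^3(U_\pm)=S^3$, this gives $\Delta_\pm=1$. Now take $L$ to be a surgery link for $M$.
\end{proof}

\section{Discussion and an Example}

The paper \cite{BCG26} also defines an invariant of arbitrary admissible $\ZZ$-colored ribbon graphs in $M$. The surgery formula does not depend on it, and we have not reproved its invariance. We end by reading the argument in the semisimple case.

\begin{xmp}
Let $\CC$ be a spherical fusion category of dimension $D\neq0$, let $\ctr$ be the categorical trace, and let $G=\bigoplus_SS$ be the sum of the simple objects. Then $F(X)=\bigoplus_SS^*\otimes X\otimes S$, and $\eta_X$ and $\rho_X$ are the inclusion of and the projection onto the summand $S=\one$. Theorem \ref{thm:trace} gives $\ztr_{F(\one)}(\Id)=1$, so $\ztr$ is $D^{-1}$ times the categorical trace. Coloring by $c$ is coloring by the Kirby color $\sum_S\dim(S)\,S$ of $\CC$, while a chromatic morphism of $\ZZ$ is $D^{-1}$ times the Kirby color of $\ZZ$. Steps 1 and 2 say that the second coloring may be replaced by the first, once the strands crossing the curve are projected onto their trivial isotypic component. Since $\ZC$ is $D$ times the Turaev-Viro invariant \cite{CGPT20}, Corollary \ref{cor:RT} is then the equality of closed 3-manifold invariants proved in \cite{TV17,Bal10}.
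\end{xmp}

\begin{thebibliography}{DGGPR22}

\bibitem[Bal10]{Bal10} B.~Balsam, \emph{Turaev-Viro invariants as an extended TQFT II}, arXiv:1010.1222.

\bibitem[BC25]{BC25} N.~Bridges and S.~X.~Cui, \emph{Invariants from involutory Hopf algebras of 3-manifolds with embedded framed links}, arXiv:2509.07125.

\bibitem[BCG26]{BCG26} N.~Bridges, S.~Cui, and N.~Geer, \emph{Chromatic spherical and renormalized Reshetikhin-Turaev invariants for Drinfeld centers}, arXiv:2611.06708.

\bibitem[BV12]{BV12} A.~Brugui\`eres and A.~Virelizier, \emph{Quantum double of Hopf monads and categorical centers}, Trans. Amer. Math. Soc. \textbf{364} (2012), 1225--1279.

\bibitem[CGHP26]{CGHP26} F.~Costantino, N.~Geer, B.~Ha\"{\i}oun, and B.~Patureau-Mirand, \emph{Skein (3+1)-TQFTs from non-semisimple ribbon categories}, SIGMA \textbf{22} (2026), 034.

\bibitem[CGPT20]{CGPT20} F.~Costantino, N.~Geer, B.~Patureau-Mirand, and V.~Turaev, \emph{Kuperberg and Turaev-Viro invariants in unimodular categories}, Pacific J. Math. \textbf{306} (2020), 421--450; arXiv:1809.07991.

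\bibitem[CGPV23a]{CGPV23a} F.~Costantino, N.~Geer, B.~Patureau-Mirand, and A.~Virelizier, \emph{Non-compact (2+1)-TQFTs from non-semisimple spherical categories}, arXiv:2302.04509.

\bibitem[CGPV23b]{CGPV23b} F.~Costantino, N.~Geer, B.~Patureau-Mirand, and A.~Virelizier, \emph{Chromatic maps for finite tensor categories}, arXiv:2305.14626.

\bibitem[DS07]{DS07} B.~Day and R.~Street, \emph{Centres of monoidal categories of functors}, Contemp. Math. \textbf{431} (2007), 187--202.

\bibitem[DGGPR22]{DGGPR22} M.~De~Renzi, A.~M.~Gainutdinov, N.~Geer, B.~Patureau-Mirand, and I.~Runkel, \emph{3-dimensional TQFTs from non-semisimple modular categories}, Selecta Math. (N.S.) \textbf{28} (2022), Paper No.~42.

\bibitem[EGNO15]{EGNO15} P.~Etingof, S.~Gelaki, D.~Nikshych, and V.~Ostrik, \emph{Tensor categories}, Math. Surveys Monogr. 205, Amer. Math. Soc., 2015.

\bibitem[GKP22]{GKP22} N.~Geer, J.~Kujawa, and B.~Patureau-Mirand, \emph{M-traces in (non-unimodular) pivotal categories}, Algebr. Represent. Theory \textbf{25} (2022), 759--776.

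\bibitem[KL01]{KL01} T.~Kerler and V.~Lyubashenko, \emph{Non-semisimple topological quantum field theories for 3-manifolds with corners}, Lecture Notes in Math. 1765, Springer, 2001.

\bibitem[Rei25]{Rei25} J.~Reina, \emph{Chromatic spherical invariant and Hennings invariant of 3-dimensional manifolds}, arXiv:2507.06019.

\bibitem[SS23]{SS23} T.~Shibata and K.~Shimizu, \emph{Modified traces and the Nakayama functor}, Algebr. Represent. Theory \textbf{26} (2023), 513--551.

\bibitem[Shi23]{Shi23} K.~Shimizu, \emph{Ribbon structures of the Drinfeld center of a finite tensor category}, Kodai Math. J. \textbf{46} (2023), 75--114.

\bibitem[TV17]{TV17} V.~Turaev and A.~Virelizier, \emph{Monoidal categories and topological field theory}, Progr. Math. 322, Birkh\"auser, 2017.

\end{thebibliography}

\end{document}
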